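\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\1}{\mathbf{1}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Pp}{\mathcal P}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Corep}{\operatorname{Corep}}
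\newcommand{\FPdim}{\operatorname{FPdim}}
\newcommand{\vect}{\operatorname{Vec}}
\newcommand{\svect}{\operatorname{sVec}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\rev}{\operatorname{rev}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}
\title[Witt classes of finite tensor categories]{On the Witt class of a weakly group-theoretical finite tensor category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Natale places the Witt class of a weakly group-theoretical non-degenerate braided fusion category in the subgroup generated by pointed and Ising categories. We prove that this remains true without semisimplicity. In positive characteristic the only further generators are unipotent categories; in characteristic $2$ we assume that the Frobenius-Perron dimension is an integer. In characteristic zero we also obtain a form of the theorem for an arbitrary non-degenerate braided finite tensor category $\C$. Its Witt class modulo pointed and Ising categories has a complete invariant, which occurs as a subquotient of the last term of the adjoint series of every category Morita equivalent to $\C$.
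\end{abstract}

\maketitle

\section{Introduction}

Let $\C$ be a finite tensor category over an algebraically closed field $k$ of characteristic $p\geq 0$. Its \emph{adjoint subcategory} is the tensor subcategory generated by the objects $X\otimes X^*$, with $X$ simple. Iterating this construction gives a descending series, whose last term we denote by $\C^{(\infty)}$. We call $\C$ \emph{nilpotent} if $\C^{(\infty)}=\vect$, and \emph{weakly group-theoretical} if it is Morita equivalent to a nilpotent finite tensor category.

For fusion categories in characteristic zero these are the notions of \cite{GN, ENO2}. Without semisimplicity the class is much larger. It contains the representation categories of all finite-dimensional pointed Hopf algebras, hence those of small quantum groups and of finite group schemes. It also contains categories of irrational Frobenius-Perron dimension (Example \ref{irrational}).

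\medbreak Two non-degenerate braided finite tensor categories $\C_1$, $\C_2$ are \emph{Witt equivalent} if they become braided equivalent after multiplication by Drinfeld centers of finite tensor categories. The classes $[\C]$ form an abelian group $\W$ under $\boxtimes$. This group was defined for fusion categories in \cite{DMNO}, and in general in \cite{LW, SY}. Let $\W_{pt}$, $\W_{Ising}$ and $\W_{uni}$ be the subgroups generated by the classes of pointed fusion categories, of Ising categories, and of \emph{unipotent} categories, that is, those whose only simple object is $\1$. We put
$$\W_0=\langle \W_{pt},\W_{Ising}\rangle \quad\text{if } p\neq 2,\qquad \W_0=\W_{pt}\quad\text{if } p=2.$$

\medbreak For $p=0$, Natale proved that $[\C]\in\W_0$ whenever $\C$ is a weakly group-theoretical \emph{fusion} category, and that $[\C]\in\W_{pt}$ if $\C$ is also integral \cite{N1}. She later determined the core of such a category \cite{N2}.

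Outside the semisimple setting there are new Witt classes. Ostrik and Utiralova found a class over $\mathbb C$ with no semisimple representative \cite{OU}. The group $\W_{uni}$ is trivial for $p=0$, but Yadav, Wang and Zhang showed that it has order $2$ for odd $p$ \cite[Theorem C]{YWZ}. Its generator is the class of $\Rep k[x]/(x^p)$, with $x$ primitive and $R$-matrix $\sum_{j<p}x^j\otimes x^j/j!$. Braided finite tensor categories whose simple objects are invertible were studied for $p=0$ by Bontea and Nikshych \cite{BoN}.

\medbreak In this paper we show that
$$[\C]\in\W_0\times\W_{uni}$$
for every weakly group-theoretical non-degenerate braided finite tensor category $\C$, where for $p=2$ we assume that $\FPdim\C\in\mathbb Z$. Every element of this group occurs. See Theorem \ref{witt}. In particular, in characteristic zero the conclusion of Natale's theorem holds unchanged without semisimplicity. We deduce this from a structure theorem (Theorem \ref{structure}), which for $p\neq2$ does not require non-degeneracy either.

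\medbreak For $p=0$ we then drop the assumption that $\C$ is weakly group-theoretical. We attach to every non-degenerate $\C$ a braided category $\Pp(\C)$ with two properties. First, $[\C_1]$ and $[\C_2]$ agree modulo $\W_0$ if and only if $\Pp(\C_1)\cong\Pp(\C_2)$. Second, $\Pp(\C)$ is a subquotient of $\A^{(\infty)}$ for every $\A$ Morita equivalent to $\C$. Moreover, modulo $\W_{pt}$, the class $[\C]$ has a representative of dimension at most $4\FPdim\A^{(\infty)}$. See Theorems \ref{general} and \ref{complete}. Natale's theorem is the case where $\C$ is semisimple and $\A^{(\infty)}=\vect$. For fusion categories, the first property is close to the decomposition of the super Witt group by Davydov, Nikshych and Ostrik \cite{DNO}.

\medbreak As in \cite{N1}, the strategy is to reduce to a completely anisotropic nilpotent category. The reduction in Section \ref{algebras} uses only a central functor, and so needs no classification of module categories. Section \ref{nilpotent} treats the anisotropic categories. The main theorems are proved in Sections \ref{main} and \ref{arbitrary}. Section \ref{applications} contains applications, and states two questions that we do not settle.

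\section{Preliminaries and notation}

We follow the conventions of \cite{EGNO}. From now on all tensor categories are finite. Tensor functors are exact and faithful, and tensor subcategories are full and closed under subquotients.

\subsection{Frobenius-Perron dimensions}
The \emph{image} $\langle F(\C)\rangle$ of a tensor functor $F:\C\to\D$ consists of the subquotients of the objects $F(X)$. If the image is $\D$, we call $F$ \emph{surjective} and $\D$ a \emph{quotient} of $\C$. A \emph{subquotient} of $\C$ is a tensor category obtained from $\C$ by passing finitely many times to tensor subcategories and quotients.

Write $d_X=\FPdim X$, and let $P(X)$ be the projective cover of $X$. Then
\begin{equation}\label{cartan}
\FPdim\C=\sum_{X,Y\text{ simple}}[P(X):Y]\,d_Xd_Y.
\end{equation}
We use the following facts from \cite[Sections 6.1--6.3]{EGNO}. If $\D$ is a tensor subcategory or a quotient of $\C$, then $\FPdim\D\leq\FPdim\C$, with equality only if the functor in question is an equivalence. A surjective tensor functor $\C\to\D$ preserves projective objects, and its right adjoint $I$ satisfies
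\begin{equation}\label{index}
\FPdim I(\1)=\FPdim\C/\FPdim\D.
\end{equation}
Subquotients of fusion categories are fusion categories. Subquotients of \emph{integral} categories, those in which every $d_X$ is an integer, are integral. We call $\C$ \emph{weakly integral} if $\FPdim\C\in\mathbb Z$.

The next lemma is well known for fusion categories \cite[Theorem 3.10]{GN}.

\begin{lemma}\label{wi}
Let $\C$ be weakly integral. Then $\C$ is graded by an elementary abelian $2$-group. The neutral component $\C_{int}$ is integral, and it contains every indecomposable object of integer dimension. Every subquotient of $\C$ is weakly integral.
\end{lemma}

\begin{proof}
Each $d_Xd_Y$ is at least the absolute value of any of its Galois conjugates. As the sum \eqref{cartan} is rational, $d_Xd_Y\in\mathbb Z$ whenever $[P(X):Y]\neq0$. Thus $d_X^2\in\mathbb Z$ for simple $X$, and its class in $\mathbb Q^\times/\mathbb Q^{\times2}$ is constant on blocks. By the linear independence of square roots of square-free integers, these classes define the required grading. Formula \eqref{cartan} now shows that tensor subcategories are weakly integral.

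Let $F:\C\to\D$ be surjective and let $X$ be a composition factor of $I(\1)$. Then $F(P(X))$ maps onto $\1$, so it is a quotient of $F(P(X)\otimes P(X))$. The latter lies in the integral category $\langle F(\C_{int})\rangle$. Hence $P(X)$ has integer dimension and $X\in\C_{int}$. By \eqref{index}, the algebraic integer $\FPdim\D$ is rational.
\end{proof}

\subsection{Nilpotent and weakly group-theoretical categories}
Put $\C^{(0)}=\C$, and let $\C^{(n+1)}$ be the adjoint subcategory of $\C^{(n)}$. The series stabilizes, because $\C^{(n+1)}$ depends only on the set of simple objects of $\C^{(n)}$. It is compatible with $\boxtimes$, and it is unchanged if the tensor product is reversed.

\begin{lemma}\label{series}
\begin{enumerate}
\item[(i)] If $\D\subseteq\C$, then $\D^{(n)}\subseteq\C^{(n)}$. If $F:\C\to\D$ is surjective, then $\D^{(n)}\subseteq\langle F(\C^{(n)})\rangle$. Hence, if $\D$ is a subquotient of $\C$, then $\D^{(\infty)}$ is a subquotient of $\C^{(\infty)}$.
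\item[(ii)] Let $\C$ be nilpotent, and let $\D\subsetneq\C$ be a tensor subcategory closed under extensions. Then there is a simple object $X\notin\D$ with $X\otimes X^*\in\D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first inclusion is clear. Suppose that the second holds for $n$. A simple object $Y$ of $\D^{(n)}$ is then a composition factor of $F(X)$ for some simple $X\in\C^{(n)}$. So $Y\otimes Y^*$ is a subquotient of $F(X\otimes X^*)$, and the inclusion holds for $n+1$.

(ii) Take the largest $n$ with $\C^{(n)}\not\subseteq\D$. Since $\D$ is closed under extensions, some simple $X\in\C^{(n)}$ lies outside $\D$. We have $X\otimes X^*\in\C^{(n+1)}\subseteq\D$.
\end{proof}

Let $\C_{pt}$ be the fusion subcategory of direct sums of invertible objects, and let $\C_u$ be the largest unipotent tensor subcategory. We have $\C_u=\vect$ exactly when $\Ext^1(\1,\1)=0$, which always holds for $p=0$ \cite[Theorem 4.4.1]{EGNO}. Lemma \ref{series} (ii), with $\D=\vect$, gives
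\begin{equation}\label{bottom}
\C\text{ nilpotent and }\C_{pt}=\C_u=\vect\quad\Longrightarrow\quad\C=\vect.
\end{equation}

A nonzero algebra $R\in\C$ is \emph{simple} if its only ideals are $0$ and $R$. By \cite{CST}, this holds if and only if the module category $\C_R$ is exact and indecomposable. The categories \emph{Morita equivalent} to $\C$ are thus the bimodule categories ${}_R\C_R$ with $R$ simple. Their Drinfeld centers are braided equivalent to $\Z(\C)$ \cite{Sch}.

\subsection{Braided tensor categories}
Let $\C$ have a braiding $c$, and put $m_{X,Y}=c_{Y,X}c_{X,Y}$. We say that $X$ \emph{centralizes} $Y$ if $m_{X,Y}=\id$. The objects centralizing a tensor subcategory $\D$ form a tensor subcategory $\D'$. We write $\Z_2(\C)=\C'$, and call $\C$ \emph{non-degenerate} if $\Z_2(\C)=\vect$. By \cite[Theorem 4.9]{Sh},
\begin{equation}\label{centralizer}
\FPdim\D\,\FPdim\D'=\FPdim\C\,\FPdim(\D\cap\Z_2(\C)).
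\end{equation}
In particular $\D''=\D$ if $\C$ is non-degenerate. For any $\C$,
\begin{equation}\label{split}
\D\text{ non-degenerate}\quad\Longrightarrow\quad\C\cong\D\boxtimes\D'.
\end{equation}
Indeed, apply \eqref{centralizer} both in $\C$ and in the image of the braided functor $\D\boxtimes\D'\to\C$. It shows that the source, the image and the target have the same dimension.

An \emph{Ising category} is a non-degenerate braided fusion category with three simple objects $\1,f,X$, where $X\otimes X\cong\1\oplus f$.

For $p=2$, let $\V$ be the symmetric category $\Rep k[d]/(d^2)$, with $d$ primitive and $R$-matrix $1\otimes1+d\otimes d$. Its indecomposable objects have length at most $2$, and its only proper tensor subcategory is $\vect$. We shall use the following known results.

\begin{theorem}\label{fiber}
Let $\E$ be a symmetric finite tensor category.
\begin{enumerate}
\item[(i)] If $p=0$, there is a symmetric tensor functor $\E\to\svect$ \cite{De}.
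\item[(ii)] If $p>2$ and the simple objects of $\E$ are invertible, there is a symmetric tensor functor from $\E$ to the fusion category $\operatorname{Ver}_p$ \cite[Corollary 9.4]{EO}.
\item[(iii)] If $p=2$ and the simple objects of $\E$ are invertible, there is a symmetric tensor functor $\E\to\V$ \cite{EG}.
\end{enumerate}
\end{theorem}

\section{Simple commutative algebras in braided tensor categories}\label{algebras}

Let $A$ be a simple commutative algebra in a braided tensor category $\C$. We recall the following from \cite{SY}. The category $\C_A$ is a finite tensor category, and the free module functor $F_A:\C\to\C_A$ is a surjective tensor functor. The local modules form a tensor subcategory $\C_A^0$, with braiding induced by $c$. If $\C$ is non-degenerate, so is $\C_A^0$, and there is a braided equivalence
\begin{equation}\label{center}
\C\boxtimes(\C_A^0)^{\rev}\cong\Z(\C_A)
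\end{equation}
whose restriction to $\C$ lifts $F_A$. In that case $[\C]=[\C_A^0]$ and $\FPdim\C_A^0=\FPdim\C/(\FPdim A)^2$.

We call $\C$ \emph{completely anisotropic} if its only simple commutative algebra is $\1$. This property passes to tensor subcategories. Every Witt class contains exactly one completely anisotropic category, up to braided equivalence \cite[Proposition 5.18]{OU}.

A tensor functor $\C\to\A$ is \emph{central} if it lifts to a braided functor $\C\to\Z(\A)$. Braided functors are central. If $\A$ is Morita equivalent to $\C$, then the composite
\begin{equation}\label{alpha}
\C\to\Z(\C)\cong\Z(\A)\to\A
\end{equation}
is central. The following is the finite version of \cite[Lemma 3.5]{DMNO}.

\begin{lemma}\label{central}
Let $F:\C\to\A$ be central. There are a simple commutative algebra $A\in\C$ and a tensor equivalence $\langle F(\C)\rangle\cong\C_A$ identifying $F$ with $F_A$. If $\C$ is completely anisotropic, then $F$ is an equivalence onto its image.
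\end{lemma}

\begin{proof}
We may assume that $F$ is surjective. Then $F$ preserves projectives, and every projective object of $\A$ is a summand of some $F(X)$. So the right adjoint $I$ is exact and faithful.

By \cite[Proposition 6.1]{BN}, $A=I(\1)$ is a commutative algebra in $\Z(\C)$, and $F$ identifies with the free module functor. The half-braiding of $F(X)$ is natural with respect to the counit $F(A)\to\1$. It follows that the half-braiding of $A$ is the one given by the braiding of $\C$. Finally, $A$ is simple because the unit object of $\A$ is simple.
\end{proof}

\begin{proposition}\label{reduction}
Suppose that the braided tensor category $\C$ admits a central functor to $\A$. Then there is a simple commutative algebra $A\in\C$ such that $\C_A$ is a subquotient of $\A$ and $\C_A^0$ is completely anisotropic.
\end{proposition}

\begin{proof}
Lemma \ref{central} gives an algebra $A_0$ with $\C_{A_0}\subseteq\A$. By \eqref{index}, simple commutative algebras have length at most $\FPdim\C$. Among those containing $A_0$, choose $A$ of maximal length.

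The monoidal functor $-\otimes_{A_0}A:\C_{A_0}\to\C_A$ is exact, since the tensor product of $\C_{A_0}$ is exact. Its image contains the free modules. Hence $\C_A$ is a quotient of $\C_{A_0}$.

A simple commutative algebra $B\in\C_A^0$ is a commutative algebra in $\C$ containing $A$. Its ideals in $\C$ are local $A$-submodules, so $B$ is also simple in $\C$. By maximality, $B=A$.
\end{proof}

\section{Completely anisotropic nilpotent categories}\label{nilpotent}

In this section $\K$ is a completely anisotropic braided tensor category, possibly degenerate. By Lemma \ref{central}, the functors of Theorem \ref{fiber} are embeddings when $\E\subseteq\K$. Consequently:
\begin{enumerate}
\item[(S1)] If $p\neq2$, a symmetric tensor subcategory of $\K$ whose simple objects are invertible is semisimple.
\item[(S2)] If $p=2$, a symmetric unipotent tensor subcategory of $\K$ is equivalent to $\vect$ or $\V$.
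\item[(S3)] If $p=0$, a symmetric tensor subcategory of $\K$ is equivalent to $\vect$ or $\svect$.
\end{enumerate}

\begin{lemma}\label{pointed}
We have $\K\cong\B\boxtimes\K_1$, where $\B$ is a non-degenerate pointed fusion category, and either $(\K_1)_{pt}=\vect$, or $p\neq2$ and $(\K_1)_{pt}\cong\svect$.
\end{lemma}

\begin{proof}
Let $G$ be the group of invertible objects. It carries the quadratic form $q(g)=c_{g,g}$, with associated bicharacter $b$. On the radical $G^\perp$, the form $q$ is a character with values $\pm1$. Its kernel spans a category with a braided functor to $\vect$, so this kernel is trivial.

If $G^\perp=1$, put $G_0=G$. Otherwise $G^\perp=\{1,f\}$ with $q(f)=-1\neq1$. Here $f$ is not a square, since $f=g^2$ would give $q(f)=q(g)^4=b(g,f)=1$. Hence $G=G_0\times\langle f\rangle$ for some subgroup $G_0$. In both cases $G_0$ spans a non-degenerate category $\B$, and we apply \eqref{split}.
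\end{proof}

In the next two lemmas $p\neq2$, and $f$ is the odd simple object of a subcategory $\svect\subseteq\K$. The first lemma is where non-semisimplicity is ruled out; compare \cite{BoN} for $p=0$.

\begin{lemma}\label{ext}
We have $\Ext^1(f,\1)=0$.
\end{lemma}

\begin{proof}
Let $0\to\1\xrightarrow{i}E\xrightarrow{\pi}f\to0$ be non-split. Then $\End(f\otimes E)=k$, so $m_{f,E}$ is a scalar. Restriction to $f\otimes\1$ shows that $m_{f,E}=\id$.

Put $c=c_{E,E}$ and $n=c^2-\id$. By naturality, $n$ vanishes on $\1\otimes E+E\otimes\1$, so it factors through $\pi\otimes\pi$. Since $f$ centralizes $E$, we have $(\pi\otimes\id)n=0$ and $(\id\otimes\pi)n=0$. So $n$ also factors through $i\otimes i$.

Now $c(i\otimes i)=i\otimes i$ and $(\pi\otimes\pi)c=-\pi\otimes\pi$. Hence $cn=n$ and $nc=-n$. As $c$ commutes with $n$, we get $n=0$. Thus $E$ generates a non-semisimple symmetric subcategory with simple objects $\1$ and $f$. This contradicts (S1).
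\end{proof}

The second lemma adapts the argument of \cite[Proposition 2.6 (i)]{ENO2}.

\begin{lemma}\label{fermion}
A simple object $X$ that centralizes $f$ and satisfies $X\otimes X^*\in\svect$ is invertible.
\end{lemma}

\begin{proof}
Otherwise Schur's lemma gives $X\otimes X^*\cong\1\oplus f$ and $f\otimes X\cong X$. For any object $Y$, the scalar $t(Y)=\operatorname{ev}_Y\,c_{Y,Y^*}\operatorname{coev}_Y$ depends only on the isomorphism class of $Y$. It is multiplicative on pairs of objects that centralize each other, and $t(f)=-1$. Hence $t(X)=-t(X)$, so $t(X)=0$.

But $t(X)$ is a composite of two nonzero morphisms $\1\to\1\oplus f\to\1$, and such a composite is nonzero.
\end{proof}

\begin{theorem}\label{odd}
Suppose that $p\neq2$ and $\K$ is nilpotent. Then $\K\cong\B\boxtimes\J\boxtimes\U$ as braided categories, where $\B$ is a non-degenerate pointed fusion category, $\J$ is $\vect$, $\svect$ or an Ising category, and $\U$ is unipotent and non-degenerate.
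\end{theorem}

\begin{proof}
By (S1), $\Z_2(\K_u)=\vect$. So $\U=\K_u$ splits off by \eqref{split}. Using also Lemma \ref{pointed}, we may assume that $\K_u=\vect$ and that $\K_{pt}$ is $\vect$ or $\svect$. In the first case $\K=\vect$ by \eqref{bottom}.

Suppose that $\E=\K_{pt}\cong\svect$. We have $\Ext^1(f,f)\cong\Ext^1(\1,\1)=0$. By Lemma \ref{ext}, also $\Ext^1(\1,f)\cong\Ext^1(f,\1)=0$. Thus $\E$ is closed under extensions. Lemma \ref{series} (ii), applied to $\E\subseteq\E'$, and Lemma \ref{fermion} show that $\E'=\E$. Hence $\Z_2(\K)\subseteq\E$, and \eqref{centralizer} becomes
$$\FPdim\K\,\FPdim\Z_2(\K)=4.$$

If $\K\neq\E$, Lemma \ref{series} (ii) gives a simple object $X\notin\E$ with $X\otimes X^*\cong\1\oplus f$. The objects $\1,f,X$ contribute at least $1+1+2$ to \eqref{cartan}. So they are projective, there are no other simple objects, and $\Z_2(\K)=\vect$. Therefore $\K$ is an Ising category.
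\end{proof}

In characteristic $2$ we cannot split off $\K_u$ in this way, since (S2) allows $\Z_2(\K_u)\cong\V$. We use the following property of $\V$ instead.

\begin{lemma}\label{root}
Let $p=2$ and let $\E\subseteq\K$ be a tensor subcategory equivalent to $\V$. If $X\otimes X^*\in\E'$, then $X\in\E'$.
\end{lemma}

\begin{proof}
Let $X\neq0$ and $E\in\E$. By the hexagon axioms, the equation $m_{E,X\otimes X^*}=\id$ means that
$$m_{X,E}\otimes\id_{X^*}=\id_X\otimes\, m_{E,X^*}^{-1}.$$
Let $N$ be the kernel of the evaluation $X^*\otimes X\to\1$. The identity shows that $\id_{X^*}\otimes\, m_{X,E}\otimes\id_{X^*}$ preserves $N\otimes E\otimes X^*$. Tensoring with $X^*$ is exact and faithful, so $\id_{X^*}\otimes\, m_{X,E}$ preserves $N\otimes E$. It therefore induces an endomorphism $\eta_E$ of the quotient $E$, and $\eta_E\otimes\id_{X^*}=m_{E,X^*}^{-1}$. Substituting back gives $m_{X,E}=\id_X\otimes\,\eta_E$.

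By naturality and the hexagon axioms, $\eta$ is a monoidal automorphism of the identity functor of $\V$. It is thus given by a group-like element $1+ad$. The coefficient of $d\otimes d$ in $\Delta(1+ad)=(1+ad)\otimes(1+ad)$ gives $a^2=0$. So $\eta=\id$.
\end{proof}

\begin{theorem}\label{two}
Suppose that $p=2$ and that $\K$ is nilpotent, non-degenerate and weakly integral. Then $\K\cong\B\boxtimes\U$, where $\B$ is a pointed fusion category and $\U$ is unipotent.
\end{theorem}

\begin{proof}
By Lemmas \ref{pointed} and \ref{wi} we may assume that $\K_{pt}=\vect$. We must show that $\K=\K_u$.

Consider any tensor subcategory $\D$ with $\K_u\subseteq\D\subsetneq\K$. By \eqref{centralizer}, $\D'\neq\vect$. So $\E=(\D')_u$ is nontrivial, by \eqref{bottom}. It lies in $\D\cap\D'$, so it is symmetric, and $\E\cong\V$ by (S2).

If $\K$ is not integral, take $\D=\K_{int}$. Every indecomposable object $X$ satisfies $X\otimes X^*\in\D\subseteq\E'$. Lemma \ref{root} gives $\E'=\K$, contrary to non-degeneracy. Thus $\K$ is integral.

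If $\K\neq\K_u$, take $\D=\K_u$. We claim that $\D'=\E$. Otherwise Lemma \ref{series} (ii) gives a simple object $Y\not\cong\1$ of $\D'$ with $Y\otimes Y^*\in\E$. Since $\Hom(\1,Y\otimes Y^*)=k$, this object of $\E$ is indecomposable, so $d_Y^2\leq2$. By integrality $Y$ is invertible, which is impossible.

It follows that $\E'=\D$. Applying Lemma \ref{series} (ii) to $\D\subsetneq\K$, we find $X\notin\E'$ with $X\otimes X^*\in\E'$. This contradicts Lemma \ref{root}.
\end{proof}

\begin{remark}\label{ver}
Theorem \ref{odd} is false for $p=2$. Benson and Etingof \cite{BE} constructed symmetric categories $\vect=\C_0\subset\C_1\subset\cdots$, where $\C_{2n+1}$ has the same simple objects as $\C_{2n}$, and $\C_{2n+2}$ is a $\mathbb Z_2$-extension of $\C_{2n+1}$. All of them are therefore nilpotent. They are incompressible, hence completely anisotropic. But for $n\geq1$ the category $\C_{2n}$ has a simple object of dimension $2\cos(\pi/2^{n+1})$.
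\end{remark}

\section{The Witt class of a weakly group-theoretical category}\label{main}

\begin{theorem}\label{structure}
Let $\C$ be a weakly group-theoretical braided finite tensor category. If $p=2$, assume that $\C$ is non-degenerate and weakly integral. Then there is a simple commutative algebra $A\in\C$ such that $\C_A$ is nilpotent and
$$\C_A^0\cong\B\boxtimes\J\boxtimes\U,$$
with $\B$, $\J$ and $\U$ as in Theorem \ref{odd}. If $p=0$ then $\U=\vect$, and if $p=2$ then $\J=\vect$.
\end{theorem}

\begin{proof}
Let $\A$ be nilpotent and Morita equivalent to $\C$. Apply Proposition \ref{reduction} to the functor \eqref{alpha}. By Lemma \ref{series} (i), both $\C_A$ and $\C_A^0$ are nilpotent. If $\C$ is weakly integral, so is its subquotient $\C_A^0$. The result follows from Theorems \ref{odd} and \ref{two}.
\end{proof}

\begin{theorem}\label{witt}
Let $\C$ be a weakly group-theoretical non-degenerate braided finite tensor category, weakly integral if $p=2$. Then
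$$[\C]\in\W_0\times\W_{uni},$$
and every element of this group is the class of such a category. If $\C$ is integral, then $[\C]\in\W_{pt}\times\W_{uni}$.

In particular, for $p=0$ we have $[\C]\in\langle\W_{pt},\W_{Ising}\rangle$, and $[\C]\in\W_{pt}$ if $\C$ is integral.
\end{theorem}

\begin{proof}
In Theorem \ref{structure} the category $\C_A^0$ is now non-degenerate, so $\J\not\cong\svect$. By \eqref{center}, $[\C]=[\B][\J][\U]$. If $\C$ is integral, so is its subquotient $\J$, and hence $\J=\vect$. Conversely, products of pointed, Ising and unipotent categories are nilpotent and weakly integral.

It remains to see that the product is direct. The completely anisotropic representative of a class in $\W_0\cap\W_{uni}$ is a subquotient both of a fusion category and of a unipotent category. So it is $\vect$.
\end{proof}

We also obtain a characterization of these categories.

\begin{corollary}
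Let $\C$ be a non-degenerate braided finite tensor category, weakly integral if $p=2$. Then $\C$ is weakly group-theoretical if and only if there is a braided equivalence
$$\C\boxtimes\B\boxtimes\J\boxtimes\U\cong\Z(\N),$$
where $\N$ is nilpotent, $\B$ is a pointed fusion category, $\J$ is $\vect$ or an Ising category, and $\U$ is unipotent.
\end{corollary}

\begin{proof}
The condition is necessary by Theorem \ref{structure} and \eqref{center}. Conversely, it gives a central functor $\C\to\N$, whose image $\C_A$ is nilpotent.

The category $\C_A$ is an exact indecomposable module category over $\Z(\C_A)$, and also over its tensor subcategory $\C$. Passing to dual categories turns this inclusion into a surjective tensor functor \cite[Theorem 7.17.4]{EGNO}. The dual of $\Z(\C_A)$ is $\C_A\boxtimes\C_A^{op}$, which is nilpotent. So the dual of $\C$ is nilpotent too.
\end{proof}

\section{The Witt class of an arbitrary non-degenerate category}\label{arbitrary}

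In this section $p=0$. Let $\C$ be any non-degenerate braided finite tensor category, and let $\K$ be the completely anisotropic representative of $[\C]$. We define $\Pp(\C)$ to be the braided category $\K^{(\infty)}$.

\begin{theorem}\label{general}
Let $\A$ be Morita equivalent to $\C$ or, more generally, the target of a central functor from $\C$. Then $\Pp=\Pp(\C)$ is a subquotient of $\A^{(\infty)}$. Moreover, $\K\cong\B\boxtimes\M$, where $\B$ is a pointed fusion category and one of the following holds:
\begin{enumerate}
\item[(i)] $\Z_2(\Pp)=\vect$, and $\M$ is $\Pp$ or the product of $\Pp$ with an Ising category;
\item[(ii)] $\Z_2(\Pp)\cong\svect$, and $\M$ is a $\mathbb Z_2$-extension of $\Pp$, of dimension $2\FPdim\Pp$.
\end{enumerate}
In particular $[\C]\in[\M]\,\W_{pt}$, with $\FPdim\M\leq4\FPdim\A^{(\infty)}$.
\end{theorem}

The bound is attained when $\C=\A$ is an Ising category.

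\begin{proof}
By Proposition \ref{reduction} and the uniqueness of $\K$, the category $\K$ is a subquotient of $\A$. Lemma \ref{series} (i) gives the first assertion.

Let $\Pp'$ be the centralizer of $\Pp$ in $\K$. By (S3), the category $\Pp\cap\Pp'=\Z_2(\Pp)$ is $\vect$ or $\svect$. Since
$$(\Pp')^{(\infty)}\subseteq\K^{(\infty)}\cap\Pp'=\Z_2(\Pp),$$
the category $\Pp'$ is nilpotent. Theorem \ref{odd} gives $\Pp'\cong\B\boxtimes\J$.

If $\Z_2(\Pp)=\vect$, then $\K\cong\Pp\boxtimes\B\boxtimes\J$ by \eqref{split}. So $\J$ is non-degenerate and (i) holds.

Otherwise $\Pp'$ is degenerate, so $\J\cong\svect$. Put $\M=\B'$. Then $\K\cong\B\boxtimes\M$ and $\Pp\subseteq\M$, and \eqref{centralizer} gives $\FPdim\M=2\FPdim\Pp$. Let $f$ be the odd simple object of $\Z_2(\Pp)$. The eigenspaces of the involutions $m_{f,X}$ define a $\mathbb Z_2$-grading on $\M$. Its neutral component is the centralizer of $f$ in $\M$. This contains $\Pp$, and has the same dimension by \eqref{centralizer}. Thus (ii) holds.
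\end{proof}

\begin{theorem}\label{complete}
Let $\C_1$, $\C_2$ be non-degenerate braided finite tensor categories. Then $[\C_1]\W_0=[\C_2]\W_0$ if and only if $\Pp(\C_1)\cong\Pp(\C_2)$ as braided categories. In particular, $[\C]\in\W_0$ if and only if $\Pp(\C)=\vect$.
\end{theorem}

\begin{proof}
We use the notation of Theorem \ref{general} with subscripts. Suppose that the cosets agree. Then $[\K_2]=[\D]$, where $\D=\K_1\boxtimes\N$ and $\N$ is a product of pointed and Ising categories. Thus $\D^{(\infty)}=\Pp_1$, and $\K_2\cong\D_A^0$ for some simple commutative algebra $A$. By Lemma \ref{series} (i),
$$\Pp_2\subseteq(\D_A)^{(\infty)}\subseteq\langle F_A(\Pp_1)\rangle.$$
Hence $\FPdim\Pp_2\leq\FPdim\Pp_1$, and by symmetry equality holds. So $F_A$ restricts to a tensor equivalence $\Pp_1\to\Pp_2$. In particular $F_A(X)$ is local for all $X\in\Pp_1$. On local free modules the braiding is $F_A(c_{X,Y})$, so this equivalence is braided.

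Conversely, suppose that $\Pp_1\cong\Pp_2\cong\Pp$. In case (i) both cosets equal $[\Pp]\W_0$. In case (ii), consider the tensor product $\Pp\boxtimes\Pp^{\rev}\to\Pp$, which is a surjective central functor. By Lemma \ref{central} and \eqref{index}, it gives a simple commutative algebra
$$A\in\Pp\boxtimes\Pp^{\rev}\subseteq\M_1\boxtimes\M_2^{\rev}$$
of dimension $\FPdim\Pp$. The category $\mathcal L=(\M_1\boxtimes\M_2^{\rev})_A^0$ then has dimension $4$.

By Lemma \ref{wi}, $\mathcal L^{(1)}$ is integral. Its dimension is at most $4$, so its simple objects are invertible. Thus $\mathcal L$ is nilpotent, and $[\M_1][\M_2]^{-1}=[\mathcal L]\in\W_0$ by Theorem \ref{witt}.
\end{proof}

\section{Applications and examples}\label{applications}

We call $\A$ an \emph{elementary extension} of a tensor subcategory $\D$ if $\D$ is the neutral component of a group grading on $\A$, or if $\D$ contains all simple objects of $\A$. In both cases $\A^{(1)}\subseteq\D$, so $\A^{(\infty)}=\D^{(\infty)}$.

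\begin{lemma}\label{tower}
Suppose that $\C$ is obtained from $\F$ by finitely many elementary extensions and Morita equivalences, in any order. Then $\C$ is Morita equivalent to a category $\A$ with $\A^{(\infty)}\cong\F^{(\infty)}$. In particular, elementary extensions of weakly group-theoretical categories are weakly group-theoretical.
\end{lemma}

\begin{proof}
Let $\D\subseteq\A$ be an elementary extension and let $R\in\D$ be a simple algebra. Then $R$ is simple in $\A$. We claim that ${}_R\D_R\subseteq{}_R\A_R$ is elementary.

In the graded case, the grading passes to bimodules. In the other case, a simple bimodule $M$ has a subobject $X$ that is simple in $\A$. Then $M$ is a quotient of $R\otimes X\otimes R$, which lies in $\D$. This proves the claim.

So an elementary extension of a category Morita equivalent to $\D_1$ is Morita equivalent to an elementary extension of $\D_1$. The lemma follows by induction on the number of steps.
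\end{proof}

\begin{corollary}
Let $p=0$ and fix a fusion category $\F$. Consider the non-degenerate braided finite tensor categories obtained from $\F$ as in Lemma \ref{tower}. Each of them is Witt equivalent to a fusion category, and their classes lie in finitely many cosets of $\W_0$.
\end{corollary}

\begin{proof}
For such a category $\C$, Theorem \ref{general} shows that $\Pp(\C)$ is a subquotient of $\F$, hence semisimple. The unit object of $\M$ is then projective, so $\K$ is semisimple.

There are finitely many fusion rings of bounded Frobenius-Perron dimension. By Ocneanu rigidity \cite{ENO}, there are therefore finitely many braided fusion categories of dimension at most $\FPdim\F$. Now apply Theorem \ref{complete}.
\end{proof}

\begin{corollary}
Let $H$ be a finite-dimensional factorizable Hopf algebra, and let $L$ be a Hopf subalgebra containing the coradical of $H$.
\begin{enumerate}
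\item[(i)] If $\Corep L$ is weakly group-theoretical, then $[\Rep H]\in\W_{pt}\times\W_{uni}$. This holds in particular whenever $H$ is pointed.
\item[(ii)] If $p=0$, then $[\Rep H]\in[\M]\,\W_{pt}$ for some $\M$ with $\FPdim\M\leq2\dim L$.
\end{enumerate}
\end{corollary}

\begin{proof}
The category $\Rep H$ is integral and non-degenerate. Up to reversing the tensor product, it is Morita equivalent to $\Corep H$, which is an elementary extension of $\Corep L$. Part (i) follows from Lemma \ref{tower} and Theorem \ref{witt}. Part (ii) follows from Theorem \ref{general}, because integrality excludes an Ising factor.
\end{proof}

\begin{example}\label{irrational}
Theorem \ref{witt} applies to categories that are not weakly integral. Let $p=0$, and let $\I$ be an Ising category with $X\otimes X\cong\1\oplus f$. The eigenvalues of $c_{X,X}$ are distinct roots of unity. So there are a pointed braided fusion category $\B$ and an invertible object $g\in\B$ such that, for $V=X\boxtimes g$, the braiding $c_{V,V}$ is $-1$ on $f\boxtimes g^2$ but not on $\1\boxtimes g^2$.

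The Nichols algebra $B$ of $V$ has $B_2\cong\1\boxtimes g^2$. Its component $B_3$ embeds in the intersection of $B_2\otimes V$ and $V\otimes B_2$. These are distinct simple subobjects of $V^{\otimes3}$, so $B_3=0$. Thus $B$ is a Hopf algebra of dimension $2+\sqrt2$ in $\I\boxtimes\B$.

Its modules form an elementary extension $\A$ of $\I\boxtimes\B$, of dimension $4(2+\sqrt2)\FPdim\B$. The category $\Z(\A)\boxtimes\I$ is Morita equivalent to the nilpotent category $\A\boxtimes\A^{op}\boxtimes\I$, and its dimension is irrational.
\end{example}

\begin{remark}
Two questions remain. First, we do not know whether weak integrality can be omitted from Theorem \ref{witt} when $p=2$. The categories of Remark \ref{ver} do not decide this, because they are degenerate. Second, for $p=0$, we do not know whether every non-semisimple weakly integral non-degenerate category $\C$ has $[\C]\in\W_0$. By Theorem \ref{complete}, this is the question whether the integral category $\Pp(\C)$ must be trivial.
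\end{remark}

\end{document}
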